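\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Rigidity of Poincar\'e-Einstein manifolds]{Rigidity of Poincar\'e-Einstein manifolds whose conformal infinity carries a parallel spinor}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that a complete spin Poincar\'e-Einstein manifold is a warped product whenever its conformal infinity is complete and carries a parallel spinor. Nothing is assumed about curvature decay, volume growth or injectivity radius, either of the boundary or of the interior. This extends the rigidity theorem of Lee and Wang from Euclidean space to flat cylinders and to all complete simply connected Ricci-flat manifolds of special holonomy. The proof uses a maximum principle for sections of a bundle of Lorentzian cones. We also construct adapted boundary defining functions for arbitrary complete Ricci-flat conformal infinities.
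\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main theorems}
Let $\overline X$ be a connected smooth manifold of dimension $n+1\ge4$, with interior $X$ and connected boundary $M$. Neither $\overline X$ nor $M$ has to be compact. Let $x$ be a smooth boundary defining function and $h$ a smooth metric on $M$. We call a smooth complete metric $g_+$ on $X$ a \emph{filling} of $(M,h)$ if $x^2g_+$ extends to a $C^{2,\alpha}$ metric on $\overline X$, for some $0<\alpha<1$, whose restriction to $M$ is conformal to $h$. Then $(M,[h])$ is the \emph{conformal infinity}. The filling is \emph{Poincar\'e-Einstein} if $Ric_{g_+}=-ng_+$. All regularity and asymptotic conditions in this paper are local on $M$. In particular $X$ may have other ends of any kind, since further boundary components can simply be deleted.

Every complete Ricci-flat manifold $(M,h)$ has the Poincar\'e-Einstein filling
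\begin{equation}\label{eq:model}
\Big(M\times(0,\infty),\ \frac{d\rho^2+h}{\rho^2}\Big).
\end{equation}
For $M=\R^n$ this is hyperbolic space. The rigidity problem asks when \eqref{eq:model} is the only filling. For non-compact $M$ the difficulty is that nothing is known in advance about $g_+$ far out along the boundary.

Lee and Wang \cite{LW} proved rigidity for $M=\R^n$ under three hypotheses. There should be an adapted boundary defining function $\rho$, in the sense of Case and Chang \cite{CC}, with parameter $\gamma>\max(\frac n2-1,1)$. The metric $g=\rho^2g_+$ should have $R_g\ge0$. Finally, $|Rm_g|\le C(n,\gamma)\dist(\cdot,o)^{-2}$ should hold for a boundary point $o$ and a small constant $C(n,\gamma)$. Chang and Ge \cite{CG1,CG2} proved related theorems under other curvature and injectivity radius hypotheses. For $M=\R^3$, rigidity without any additional hypothesis is proved by Loren \cite{Lo} and in the notes of Mazurowski, Wang, Yao and Zhou \cite{MWYZ}.

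These results all concern Euclidean space. Our goal is to treat curved and collapsed boundaries as well, with no hypothesis at infinity. Ricci-flatness, or even flatness, of $h$ is not enough for this: the AdS soliton is a second filling of $S^1\times\R^{n-1}$. Our main theorem shows that a parallel spinor is enough.

\begin{theorem}\label{thm:main}
Let $n\ge3$, and let $(X^{n+1},g_+)$ be a spin Poincar\'e-Einstein filling of a complete manifold $(M,h)$. Assume that $(M,h)$ has a non-zero parallel spinor for the induced spin structure.

Then $(X,g_+)$ is isometric to the warped product \eqref{eq:model}, by an isometry which extends continuously to the identity of $M$.
\end{theorem}

The hypotheses of \cite{LW} force $\overline X$ to be diffeomorphic to a half-space \cite[Section 3]{LW}, and hence to be spin. So Theorem \ref{thm:main} contains Theorems 1.1 and 1.2 of \cite{LW}, and this is the only consequence of their three hypotheses that we need. Here are two further cases.

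\begin{corollary}\label{cor:holonomy}
Let $(M^n,h)$, $n\ge3$, be a complete simply connected Riemannian product of one or more factors, each of which is Euclidean or has holonomy $SU(m)$, $Sp(m)$, $G_2$ or $Spin(7)$. Then \eqref{eq:model} is the only spin Poincar\'e-Einstein filling of $(M,h)$.
\end{corollary}

This applies, for instance, to the Eguchi-Hanson, Taub-NUT, Stenzel and Bryant-Salamon metrics, and to complete simply connected Calabi-Yau manifolds of any volume growth and any topological type. For flat cylinders we obtain a necessary and sufficient condition.

\begin{corollary}\label{cor:flat}
Let $M=T^k\times\R^{n-k}$ be flat, with $n\ge3$ and $1\le k\le n$, and fix a spin structure on $M$. This spin structure is periodic along every loop if and only if \eqref{eq:model} is the only Poincar\'e-Einstein filling over which it extends.
\end{corollary}

The Einstein equation can be weakened to an inequality.

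\begin{theorem}\label{thm:ricci}
Theorem \ref{thm:main} remains true if the Einstein equation is replaced by the conditions
\begin{equation}\label{eq:hyp}
S:=Ric_{g_+}+ng_+\ge0\ \text{ in } X,\qquad |S|_{g_+}=o(x^2)\ \text{ at } M .
\end{equation}
\end{theorem}

Section \ref{sec:examples} shows that $o(x^2)$ cannot be replaced by $O(x^2)$, and that neither the completeness of $M$ nor the compatibility of the spin structures can be dropped. We do not know whether the spin hypothesis on $X$ can be removed in Corollary \ref{cor:holonomy}. For $M=\R^3$ it can, by \cite{Lo,MWYZ}, so in that case our theorem gives nothing new.

The existence of adapted defining functions over a non-compact boundary is assumed in \cite{LW}, where it is described as an open problem. As a step in the proof we settle it for Ricci-flat boundaries and a range of parameters. No spin structure is needed here.

\begin{theorem}\label{thm:adapted}
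Let $n\ge3$, and let $(X,g_+)$ be a filling of a complete Ricci-flat manifold $(M,h)$ which satisfies \eqref{eq:hyp}. For $\gamma=\frac n2+1$, and for every $0<\gamma<\frac n2$, there is a boundary defining function $\rho\in C^1(\overline X)$ such that
$$
\rho^2g_+|_M=h,\qquad -\Delta_{g_+}\rho^{n-s}=s(n-s)\rho^{n-s},\qquad s=\tfrac n2+\gamma .
$$
For $\gamma=\frac n2+1$ the metric $\rho^2g_+$ has non-negative scalar curvature in $X$.
\end{theorem}

\subsection{Related results and method of proof}
For the round sphere, rigidity is due to Andersson and Dahl \cite{AD} in the spin case, following Witten \cite{Wi} and Min-Oo \cite{Mi}. The spin assumption was removed in \cite{Qi,DJ,LQS}. When $\overline X$ is compact, Hijazi and Montiel \cite{HM} showed that a conformal infinity of special holonomy has no spin filling with $Ric_{g_+}\ge-ng_+$ and suitable decay. When $M$ is compact and scalar-flat but $\overline X$ is not compact, a splitting theorem was proved by Cai and Galloway \cite{CaG}. These are the closest earlier results for non-Euclidean boundaries, and the new content of Theorems \ref{thm:main} and \ref{thm:ricci} is the case of non-compact $M$.

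The existing methods do not reach this case. The proofs in \cite{CG1,Lo,MWYZ} use the sharp Sobolev inequality on $\R^3$ to force equality in the Bishop-Gromov inequality. They can therefore only detect hyperbolic space itself. Witten's argument integrates the Lichnerowicz formula over $X$, and for non-compact $M$ there is no control on the resulting boundary term at infinity.

We replace that integration by a pointwise comparison. First we construct a positive solution of $\Delta v=(n+1)v$ with $v\sim x^{-1}$ and $|\nabla v|\le v$. For compact boundaries, this function and its gradient estimate are due to Lee \cite{Le}. Next we solve the Dirac equation for Killing spinors with compactly supported boundary data. A solution $\psi$ has a Dirac current $K$ with $|K|\le|\psi|^2$ and $\dv K=(n+1)|\psi|^2$.

We regard $(v,\nabla v)$ and $(|\psi|^2,K)$ as sections of $\R\oplus TX$ with its Lorentzian metric. For Einstein metrics this is a subbundle of the tractor bundle of \cite{BEG}, and the causal character of the second section is familiar from the hyperbolic positive mass theorem \cite{CH}. The main observation is that the first section is a supersolution, and the second a subsolution, of one linear elliptic system which respects the future cone. A maximum principle in the style of Hamilton \cite{Ha}, with barriers built from positive eigenfunctions, allows us to remove the cut-off of the boundary data. In the limit we obtain
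$$
|\nabla v-K|\le v-|\psi|^2,\qquad \dv(\nabla v-K)=(n+1)(v-|\psi|^2).
$$
Hence the integral of $v-|\psi|^2$ over balls of radius $r$ either vanishes or grows at least like $e^{(n+1)r}$. Laplacian comparison excludes this growth. So $\psi$ is an imaginary Killing spinor, and $X$ splits as in Baum's classification \cite{Ba}.

\subsection{Organization of the paper}
Section 2 contains the boundary normal form, the comparison results that we use, and our spinor conventions. In Section 3 we construct the adapted defining functions and prove Theorem \ref{thm:adapted}. Section 4 establishes the maximum principle. In Section 5 we prove the rigidity theorems, and in Section 6 we give examples and prove the corollaries.

\section{Preliminaries}

In Sections 2 to 5, $(M,h)$ is complete and Ricci-flat, and $g_+$ is a filling which satisfies \eqref{eq:hyp}. Recall that a metric with a non-zero parallel spinor is Ricci-flat. We put
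$$
N=n+1,\qquad \tau=\tr_{g_+}S\ge0 .
$$
Norms, distances, $\nabla$ and $\Delta=\tr\nabla^2$ refer to $g_+$ unless another metric is indicated.

\subsection{Normal form near the boundary}

\begin{lemma}\label{lem:normal}
There are $C^{3,\alpha}$ collar coordinates $(y,x)$ near $M$, equal to the identity on $M$, in which
$$
x^2g_+=dx^2+h+e,\qquad |\partial^je|=O(x^{2+\alpha-j})\quad\text{for } j=0,1,2 .
$$
\end{lemma}

\begin{proof}
For a defining function $x$ and $\bar g=x^2g_+$ we have
\begin{equation}\label{eq:conf}
S=Ric_{\bar g}+(n-1)\frac{\nabla_{\bar g}^2x}{x}+\frac{\Delta_{\bar g}x}{x}\,\bar g+n\,\frac{1-|dx|^2_{\bar g}}{x^2}\,\bar g .
\end{equation}
By \eqref{eq:hyp}, $|S|_{\bar g}\to0$ at $M$. In particular $|dx|_{\bar g}=1$ on $M$.

We prescribe the first three normal derivatives of a new collar map along $M$. The first is the multiple of the normal vector for which $\bar g=dx^2+h$ along $M$. For $j=1,2$, the substitution $x\mapsto x+a(y)x^{j+1}$, $y\mapsto y+b(y)x^{j+1}$ changes the coefficients of $x^j$ in $\bar g_{xx}$ and $\bar g_{xi}$ by $2ja$ and $(j+1)b_i$, and leaves lower orders unchanged. So these coefficients can be removed with $a,b\in C^{2-j,\alpha}$. Whitney's extension theorem gives a $C^{3,\alpha}$ collar map with these normal derivatives. In the new coordinates $\bar g$ is $C^{2,\alpha}$, and its $2$-jet along $M$ is that of $dx^2+h+xh_1+x^2h_2$, with $h_1,h_2$ tangential.

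The terms of order $x^{-1}$ in \eqref{eq:conf} give $(n-1)h_1+(\tr h_1)(dx^2+h)=0$, so $h_1=0$. The tangential terms of order $x^0$ then give $Ric_h+(n-2)h_2+(\tr h_2)h=0$, so $h_2=0$. Thus $e$ is $C^{2,\alpha}$ with vanishing $2$-jet along $M$.
\end{proof}

From now on $x$ denotes this coordinate. We compare $g_+$ with
$$
g_0=x^{-2}(dx^2+h),
$$
whose outward unit normal is $\nu=-x\partial_x$. The difference $g_+-g_0$ and its first two $g_0$-derivatives are $O(x^{2+\alpha})$ in the $g_0$-norm. Hence, for $f\in C^\infty(M)$ and $a\in\R$,
\begin{equation}\label{eq:lap}
\Delta(fx^a)=a(a-n)fx^a+x^{a+2}\Delta_hf+O(x^{a+2+\alpha}).
\end{equation}

A \emph{box} is a set $U=\Sigma\times(0,x_0]$ in the collar, with $\Sigma\subset M$ compact and $x_0$ small. If $f$ has compact support, we extend $fx^a$ to $X$ by multiplying it by a cut-off function of $x$ which equals $1$ near $0$. The result is supported in a box. We treat spinors in the same way. We will use three simple facts about a box $U$.

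\begin{itemize}
\item[(B1)] For fixed $p_0\in X$ we have $\dist(p_0,\cdot)\le\log(1/x)+C$ on $U$.
\item[(B2)] For each $\ell$, the set $\{\dist(\cdot,U)\le\ell\}$ has compact closure in $\overline X$.
\item[(B3)] Interior elliptic estimates hold uniformly on the unit balls centered in $U$. In particular, if $w$ and $\Delta w$ are $O(x^a)$ near a boundary point, then so is $|\nabla w|$.
\end{itemize}
For (B1), follow a line $y=\mathrm{const}$. For (B2), note that a curve of length $\ell$ which starts in $U$ with $x$ very small stays close to $\Sigma$ in $\overline X$; on the rest of $U$, use the completeness of $g_+$. For (B3), note that in the coordinates rescaled by $x$ the metric is uniformly positive and bounded in $C^2$.

\subsection{Comparison results}
Since $g_+$ is complete and $Ric_{g_+}\ge-ng_+$, the following known results apply.

\begin{itemize}
\item[(C1)] If $w>0$ and $\Delta w=Nw$ on $X$, then $|\nabla w|\le C(n)w$ \cite{CY}.
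\item[(C2)] If $\varphi>0$ and $\Delta\varphi=-t(n-t)\varphi$ on $X$, with $0\le t\le\frac n2$, then $|\nabla\varphi|\le(n-t)\varphi$. This is the sharp gradient estimate of Li and Wang; see \cite[Theorem 6.1]{Li} or \cite{SW}.
\item[(C3)] If $w\ge0$ is subharmonic on $B_1(p)$, then $w(p)\le C(n)|B_1(p)|^{-1}\int_{B_1(p)}w$ \cite{LS}.
\end{itemize}
Since $(M,h)$ is complete with $Ric_h\ge0$, there are cut-off functions $f_k\in C_c^\infty(M)$, eventually equal to $1$ on each compact set, such that
\begin{equation}\label{eq:cutoff}
0\le f_k\le1,\qquad f_{k+1}=1\text{ on }\supp f_k,\qquad \sup_M\big(|df_k|_h+|\Delta_hf_k|\big)\to0 ;
\end{equation}
see \cite{ChC,Gu}. We fix such a sequence.

We also need two standard consequences of Laplacian comparison. In both, $r=\dist(p,\cdot)$.

\begin{lemma}\label{lem:mp}
Let $\Omega\subset X$ be open, $p\in\Omega$ and $A\ge0$. Assume that $w$ is continuous on the closure of $\Omega$ in $X$, that $\Delta w\ge Nw$ and $w\le A$ in $\Omega$, and that $w\le0$ on $\partial\Omega\cap B_\ell(p)$. Then $w(p)\le A/\cosh\ell$.

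In particular, if $\Delta w\ge Nw$ and $w$ is bounded above in $\Omega$, and $w\le0$ on $\partial\Omega\cap X$, then $w\le0$ in $\Omega$.
\end{lemma}

\begin{proof}
We have $\Delta\cosh r\le N\cosh r$ in the barrier sense. Compare $w$ with $A\cosh r/\cosh\ell$ on $\Omega\cap B_\ell(p)$. For the last statement let $\ell\to\infty$.
\end{proof}

\begin{lemma}\label{lem:mean}
Let $z\ge0$ be a $C^2$ function on $X$.

(1) If $\Delta z\le0$, then $\int_{\{r\ge\ell\}}e^{-(n+\frac12)r}z\le C(n)e^{-\ell/2}\int_{B_1(p)}z$ for all $\ell\ge0$.

(2) If $\Delta z\le Nz$, then $\int_{B_R(p)}z\le C(n)z(p)e^{NR}$ for all $R>0$.
\end{lemma}

\begin{proof}
Write the volume form in polar coordinates as $j(r,\theta)\sinh^nr\,dr\,d\theta$, with $j=0$ beyond the cut locus. Then $j$ is non-increasing in $r$. Put $m(r)=\int_{S^n}z\,j\,d\theta$. Since $z\ge0$, the divergence theorem gives
$$
m(r_2)-m(r_1)\le\int_{r_1}^{r_2}\frac1{\sinh^nt}\Big(\int_{B_t(p)}\Delta z\Big)dt\qquad\text{for } 0\le r_1<r_2 .
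$$
In case (1), $m$ is non-increasing. So $m(r)\le C\int_{B_1(p)}z$ for $r\ge1$, and (1) follows by integration. In case (2),
$$
m(r)\le m(0)+N\int_0^r\frac1{\sinh^nt}\int_0^tm(s)\sinh^ns\,ds\,dt .
$$
The function $m(0)\cosh r$ satisfies the corresponding equality. Iterating the inequality gives $m(r)\le m(0)\cosh r$, and (2) follows by integration.
\end{proof}

\subsection{Spinors}\label{sec:spin}
Suppose that $X$ is spin. Let $c(\xi)$ be $\sqrt{-1}$ times Clifford multiplication by $\xi$ on complex spinors. Thus $c(\xi)$ is Hermitian and $c(\xi)^2=|\xi|^2$. For an orthonormal frame $e_j$ put $c_j=c(e_j)$ and $\D=\sum_jc_j\nabla_j$. Since $g_+$ is complete, $\D$ is essentially skew-adjoint on $L^2$ \cite{GL}. The Lichnerowicz formula reads
\begin{equation}\label{eq:lich}
\D^2=\Delta-\tfrac14R_{g_+}=\Delta+\tfrac14(nN-\tau).
\end{equation}
The Dirac current $K(\psi)=\sum_j\langle c_j\psi,\psi\rangle e_j$ satisfies
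\begin{equation}\label{eq:current}
|K(\psi)|\le|\psi|^2,\qquad \dv K(\psi)=2\re\langle\D\psi,\psi\rangle .
\end{equation}

Near $M$ we identify the orthonormal frames and the spinors of $g_+$ with those of $g_0$, using the positive symmetric isometry between the two metrics \cite{BG}. We identify the spinors of $g_0$ at different values of $x$ by parallel transport along $\nu$. Let $\varepsilon_i$ be an $h$-orthonormal frame of $M$, and put $e_i=x\varepsilon_i$. The Dirac operator of the warped product $g_0$ is
$$
c(\nu)\big(-x\partial_x+\tfrac n2\big)+x\D_h,\qquad \D_h=\sum_{i=1}^nc_i\nabla^h_{\varepsilon_i},
$$
and $\D_h$ anticommutes with $c(\nu)$. So, for a smooth spinor $\zeta=\zeta(y)$,
\begin{equation}\label{eq:dirac}
\D(x^a\zeta)=\big(\tfrac n2-a\big)x^ac(\nu)\zeta+x^{a+1}\D_h\zeta+O(x^{a+2+\alpha}).
\end{equation}

If $n$ is odd, each eigenbundle of $c(\nu)$ is the spinor bundle of $M$. If $n$ is even, the eigenbundles are the two half-spinor bundles. All the formulas above remain true when $c$ is replaced by $-c$. Therefore, under the hypotheses of Theorem \ref{thm:ricci}, we may assume that there is a spinor $\eta=\eta(y)$ with
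\begin{equation}\label{eq:eta}
\nabla^h\eta=0,\qquad |\eta|=1,\qquad c(\nu)\eta=\eta .
\end{equation}

\section{Adapted boundary defining functions}

This section does not use spinors. We begin with compactly supported boundary data.

\begin{lemma}\label{lem:vf}
For each $f\in C_c^\infty(M)$ there is a unique function $v_f$ on $X$ such that $\Delta v_f=Nv_f$ and $v_f-f/x$ is bounded. It depends linearly on $f$, and $v_f>0$ if $f\ge0$ and $f\not\equiv0$. If $U$ is a box containing the support of $f/x$, then $v_f(p)\to0$ as $\dist(p,U)\to\infty$. Near each point of $M$,
\begin{equation}\label{eq:vf}
v_f=\frac fx+\frac x{2n}\Delta_hf+w,\qquad |w|+|\nabla w|=O(x^{1+\alpha}).
\end{equation}
\end{lemma}

\begin{proof}
Put $v^0=f/x+x\Delta_hf/(2n)$. By \eqref{eq:lap}, the function $F=(\Delta-N)v^0$ is $O(x^{1+\alpha})$, and it is supported in a box. Solving Dirichlet problems on an exhaustion of $X$ gives a solution of $(N-\Delta)w=F$ with $|w|\le\sup|F|/N$. Set $v_f=v^0+w$. Uniqueness, the inequality $v_f\ge0$ for $f\ge0$, and the decay all follow from Lemma \ref{lem:mp}. Strict positivity follows from the strong maximum principle.

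Fix $y_0\in M$ and a small closed ball $\Sigma$ about it. Let $\zeta\ge0$ be a smooth function on $M$ which vanishes near $y_0$ and equals $1$ on $\partial\Sigma$. By \eqref{eq:lap}, the function $b=x^{1+\alpha}+\zeta$ satisfies
$$
(N-\Delta)b=\big(N+(1+\alpha)(n-1-\alpha)\big)x^{1+\alpha}+N\zeta+O(x^2)\ge x^{1+\alpha}
$$
on $\Sigma\times(0,x_0]$ if $x_0$ is small. It has a positive lower bound on the boundary of this box in $X$. Lemma \ref{lem:mp} gives $|w|\le Cb$ on the box. Hence $w=O(x^{1+\alpha})$ near $y_0$, and the gradient bound follows from (B3).
\end{proof}

\begin{lemma}\label{lem:grad}
If $f\in C_c^\infty(M)$ and $f\ge0$, then
$$
|\nabla v_f|^2-v_f^2\le\max_M\Big(|df|_h^2-\frac2nf\Delta_hf\Big)_+ .
$$
\end{lemma}

\begin{proof}
Put $P=|\nabla v_f|^2-v_f^2$. As in \cite{Le}, Bochner's formula gives
$$
\tfrac12\Delta P=|\nabla^2v_f-v_fg_+|^2+S(\nabla v_f,\nabla v_f)\ge0 .
$$
By \eqref{eq:vf}, $P$ extends continuously to $M$ with boundary value $|df|_h^2-\frac2nf\Delta_hf$. By (C1) and Lemma \ref{lem:vf}, $P\to0$ as $\dist(\cdot,U)\to\infty$. Let $m$ be any number larger than the claimed bound. By (B2), the set $\{P\ge m\}$ is a compact subset of $X$. The maximum principle gives $P\le m$.
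\end{proof}

\begin{proposition}\label{prop:v}
The functions $v_{f_k}$ increase to a smooth positive function $v$ with
$$
\Delta v=Nv,\qquad |\nabla v|\le v .
$$
Near each point of $M$ we have $|v-x^{-1}|+|\nabla(v-x^{-1})|=O(x^{1+\alpha})$. Moreover $v_f\le v$ for every $f\in C_c^\infty(M)$ with $f\le1$.
\end{proposition}

\begin{proof}
The sequence is non-decreasing by Lemma \ref{lem:vf}. By Lemma \ref{lem:grad} and \eqref{eq:cutoff},
\begin{equation}\label{eq:gradk}
|\nabla v_{f_k}|^2\le v_{f_k}^2+\epsilon_k,\qquad\epsilon_k\to0 .
\end{equation}
In particular $|\nabla\log(1+v_{f_k})|\le1$ for large $k$. Fix $p_0\in X$ and put $A_k=1+v_{f_k}(p_0)$. We claim that $A_k$ is bounded. Below, the constants do not depend on $k$.

Fix $y_0\in M$, a small closed ball $\Sigma$ about it, and a box $U=\Sigma\times(0,x_0]$. Choose $j$ with $f_j=1$ near $\Sigma$. Choose $\zeta\in C_c^\infty(M)$ with $\zeta\ge0$, $\zeta=0$ near $y_0$ and $\zeta=1$ on $\partial\Sigma$. By Lemma \ref{lem:vf}, $v_\zeta\ge1/(Cx)$ on $\partial U\cap X$. By (B1), $v_{f_k}\le CA_k/x$ on $U$. For $k\ge j$ the function $v_{f_k}-v_{f_j}$ is bounded on $U$, so Lemma \ref{lem:mp} gives
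\begin{equation}\label{eq:local}
0\le v_{f_k}-v_{f_j}\le CA_kv_\zeta\quad\text{on } U .
\end{equation}
At the point $p_t=(y_0,t)$ we have $v_{f_j}=O(t^{-1})$ and $v_\zeta=O(t^{1+\alpha})$. Using (B1) once more, we get
$$
A_k\le Ct^{-1}\big(1+v_{f_k}(p_t)\big)\le Ct^{-2}+Ct^\alpha A_k .
$$
Choosing $t$ small proves the claim.

So $v_{f_k}$ converges smoothly on compact sets to a solution $v$, and \eqref{eq:gradk} gives $|\nabla v|\le v$. By \eqref{eq:local}, $v-v_{f_j}=O(x^{1+\alpha})$ near $y_0$. Together with \eqref{eq:vf} and (B3), this gives the expansion. Finally, if $f\le1$ has compact support, then $f\le f_k$ for large $k$, so $v_f\le v$.
\end{proof}

\begin{proposition}\label{prop:phi}
For each $0<t<\frac n2$ there is a positive function $\varphi_t$ on $X$ with
$$
\Delta\varphi_t=-t(n-t)\varphi_t,\qquad |\nabla\varphi_t|\le(n-t)\varphi_t ,
$$
such that $|\varphi_t-x^t|+|\nabla(\varphi_t-x^t)|=o(x^t)$ near each point of $M$.
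\end{proposition}

\begin{proof}
Since $|\nabla v|\le v$, for $a>0$ we have
$$
\Delta v^{-a}=-aNv^{-a}+a(a+1)v^{-a-2}|\nabla v|^2\le-a(n-a)v^{-a}.
$$
Taking $a=\frac n2$ shows that the spectrum of $-\Delta$ lies in $[\frac{n^2}4,\infty)$. So, on bounded smooth domains, the operator $L=\Delta+t(n-t)$ obeys the maximum principle and its Dirichlet problem is solvable. On an exhaustion of $X$, solve $L\varphi=0$ with boundary values $v^{-t}$. The solutions lie between $0$ and $v^{-t}$, and a subsequence converges to a solution $\varphi_t$.

Fix $t'$ with $t<t'\le\min(\frac n2,t+2)$. Then $t'(n-t')>t(n-t)$. For each $k$, the function $L(f_kx^t)$ is $O(x^{t+2})$ and is supported in a box. Hence, for $C=C(k)$ large, $f_kx^t-Cv^{-t'}$ is a subsolution of $L$ on $X$ which lies below $v^{-t}$. It follows that
$$
f_kx^t-Cv^{-t'}\le\varphi_t\le v^{-t}.
$$
So $\varphi_t=x^t+O(x^{t'})$ near each boundary point, and $\varphi_t>0$ by the strong maximum principle. The gradient bounds follow from (B3) and (C2).
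\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adapted}]
Take $\rho=v^{-1}$ for $\gamma=\frac n2+1$, and $\rho=\varphi_t^{1/t}$ with $t=\frac n2-\gamma$ for $0<\gamma<\frac n2$. The expansions above show that $\rho/x\to1$ and $d\rho-dx\to0$ at $M$. The scalar curvature of $v^{-2}g_+$ is $nN(v^2-|\nabla v|^2)+\tau v^2\ge0$.
\end{proof}

\section{A maximum principle for the future cone}

\subsection{Subsolutions and supersolutions}
We write sections of $\R\oplus TX$ as $W=(u,Y)$. Define a connection by
$$
D_\xi(u,Y)=\big(\xi u-\langle Y,\xi\rangle,\ \nabla_\xi Y-u\xi\big).
$$
It preserves the Lorentzian form $|Y|^2-u^2$. So its parallel transport preserves the convex cone $\{|Y|\le u\}$. We write $W\succeq0$ if $W$ lies in this cone, and $W\succ0$ if $W$ lies in its interior. Put $\cL=-\tr D^2+\frac\tau2$. Explicitly,
\begin{equation}\label{eq:L}
\cL(u,Y)=-\big(\Delta u-2\dv Y+Nu,\ \Delta Y-2\nabla u+Y\big)+\tfrac\tau2(u,Y).
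\end{equation}
We will apply $\cL$ to the sections
$$
I=(v,\nabla v),\qquad Q_t=\big((n-1)\varphi_t,\,-\nabla\varphi_t\big),\qquad J(\psi)=\big(|\psi|^2,K(\psi)\big).
$$

\begin{lemma}\label{lem:super}
(1) $I\succeq0$ and $\cL I\succeq0$.

(2) For $1\le t<\frac n2$ we have $Q_t\succeq((t-1)\varphi_t,0)$ and $\cL Q_t\succeq0$. If $t>1$, then $Q_t\succ0$ and $\cL Q_t\succ0$.
\end{lemma}

\begin{proof}
For any function $\varphi$ we have $\Delta\nabla\varphi=\nabla\Delta\varphi-n\nabla\varphi+S\nabla\varphi$. Inserting this in \eqref{eq:L} gives
\begin{align*}
\cL I&=\big(\tfrac\tau2v,\ (\tfrac\tau2-S)\nabla v\big),\\
\cL Q_t&=(t-1)(n-1-t)\big(N\varphi_t,\,-\nabla\varphi_t\big)+\big(\tfrac\tau2(n-1)\varphi_t,\ (S-\tfrac\tau2)\nabla\varphi_t\big).
\end{align*}
Here we used $t(n-t)-(n-1)=(t-1)(n-1-t)$. The eigenvalues of $S$ lie in $[0,\tau]$, so $S-\frac\tau2$ has operator norm at most $\frac\tau2$. All the claims now follow from $|\nabla v|\le v$ and $|\nabla\varphi_t|\le(n-t)\varphi_t$.
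\end{proof}

\begin{lemma}\label{lem:sub}
Assume that $X$ is spin and $\D\psi=\frac N2\psi$. Put $\sigma_j=\nabla_j\psi-\frac12c_j\psi$. Then
$$
\cL J(\psi)=-2\sum_jJ(\sigma_j)\preceq0,\qquad \dv K(\psi)=N|\psi|^2,
$$
and
\begin{equation}\label{eq:norm}
\Delta|\psi|^2=\big(N+\tfrac\tau2\big)|\psi|^2+2\sum_j|\sigma_j|^2 .
\end{equation}
If all $\sigma_j$ vanish, then $DJ(\psi)=0$.
\end{lemma}

\begin{proof}
Let $\widehat\nabla_j=\nabla_j-\frac12c_j$. Extend $J$ to the symmetric bilinear map
$$
J(\psi,\psi')=\Big(\re\langle\psi,\psi'\rangle,\ \sum_i\re\langle c_i\psi,\psi'\rangle e_i\Big).
$$
The relation $c_ic_j+c_jc_i=2\delta_{ij}$ gives
$$
D_jJ(\psi,\psi')=J(\widehat\nabla_j\psi,\psi')+J(\psi,\widehat\nabla_j\psi').
$$
This proves the last statement. By \eqref{eq:lich}, $\Delta\psi=\frac14(N+\tau)\psi$. Hence
$$
\tr\widehat\nabla^2\psi=\Delta\psi-\D\psi+\tfrac N4\psi=\tfrac\tau4\psi .
$$
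It follows that $\tr D^2J(\psi)=\frac\tau2J(\psi)+2\sum_jJ(\sigma_j)$, which is the first formula. The inequality and the divergence formula follow from \eqref{eq:current}. Equation \eqref{eq:norm} is the first component of the first formula.
\end{proof}

\subsection{The maximum principle and a vanishing lemma}

\begin{lemma}\label{lem:cone}
Let $W$ be a $C^2$ section with $\cL W\succeq0$ on $X$. If $W\succeq0$ outside a compact subset of $X$, then $W\succeq0$ on $X$.
\end{lemma}

\begin{proof}
Put $Q=Q_{5/4}$. This is defined because $n\ge3$, and it satisfies $Q\succ0$ and $\cL Q\succ0$. Let $\mu\ge0$ be the least number such that $Z=W+\mu Q\succeq0$ on $X$. Suppose that $\mu>0$. By compactness, $Z(p)$ lies on the boundary of the cone at some point $p$. Choose a linear form $\lambda$ on the fiber at $p$ which vanishes at $Z(p)$ and is positive on the interior of the cone.

Extend $\lambda$ by $D$-parallel transport along the geodesics from $p$. The function $\lambda(Z)$ is non-negative near $p$ and vanishes at $p$. So, at $p$,
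$$
0\le\Delta(\lambda(Z))=\lambda(\tr D^2Z)=-\lambda(\cL Z)\le-\mu\,\lambda(\cL Q)<0 .
$$
This contradiction shows that $\mu=0$.
\end{proof}

\begin{lemma}\label{lem:vanish}
Let $(u,Y)\succeq0$ be a $C^1$ section with $\dv Y=Nu$. If $e^{-NR}\int_{B_R(p)}u\to0$ as $R\to\infty$ for some $p\in X$, then $u\equiv0$.
\end{lemma}

\begin{proof}
The function $A(R)=\int_{B_R(p)}u$ is non-negative and locally absolutely continuous. By the divergence theorem and the co-area formula, for almost every $R$,
$$
NA(R)=\int_{B_R(p)}\dv Y\le\oint_{\partial B_R(p)}|Y|\le A'(R).
$$
So $e^{-NR}A(R)$ is non-decreasing. Since it tends to zero, it vanishes identically.
\end{proof}

\section{Proof of the main theorem}

Theorem \ref{thm:main} is a special case of Theorem \ref{thm:ricci}, which we now prove. Let $\eta$ be the spinor in \eqref{eq:eta}. For $\chi\in C^\infty(M)$ we write $c(d\chi)=\sum_i(\varepsilon_i\chi)c_i$.

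\subsection{Spinors with compactly supported boundary data}

\begin{proposition}\label{prop:spinor}
For each $\chi\in C_c^\infty(M)$ there is a smooth spinor $\psi_\chi$ on $X$ with $\D\psi_\chi=\frac N2\psi_\chi$ and the following properties.

(1) Near each point of $M$,
$$
\psi_\chi=x^{-1/2}\chi\eta+\tfrac1nx^{1/2}c(d\chi)\eta+O(x^{5/8}).
$$

(2) There are a box $U$ and a constant $C$ such that, whenever $\ell=\dist(p,U)>1$,
$$
|\psi_\chi(p)|^2\le Ce^{-\ell/2}\min\big(1,\varphi_{5/4}(p)\big).
$$
\end{proposition}

\begin{proof}
Let $\psi^0=x^{-1/2}\chi\eta+\frac1nx^{1/2}c(d\chi)\eta$, cut off so that it is supported in a box $U$. Put $F=(\D-\frac N2)\psi^0$. The spinor $c(d\chi)\eta$ lies in the $(-1)$-eigenbundle of $c(\nu)$, and $\D_h(\chi\eta)=c(d\chi)\eta$. So in \eqref{eq:dirac} the terms of orders $x^{-1/2}$ and $x^{1/2}$ cancel, and $F=O(x^{3/2})$.

Let $\omega$ be either $1$ or $\varphi_{5/4}$. In both cases $\omega$ is superharmonic, $|\nabla\log\omega|\le n$, and $|F|^2\le C\omega$ on $U$. Fix $p\in X$, and put $\ell=\dist(p,U)$ and $w=e^{-(n+\frac12)\dist(p,\cdot)}$. Lemma \ref{lem:mean}(1) gives
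\begin{equation}\label{eq:F}
\int_Xw|F|^2\le Ce^{-\ell/2}\,\omega(p)\,|B_1(p)| ,
\end{equation}
with $C$ independent of $p$.

Since $\D$ is skew-adjoint, for every $G\in L^2$ there is a unique $\xi\in L^2$ with $(\D-\frac N2)\xi=-G$. By \eqref{eq:current},
$$
\dv\big(wK(\xi)\big)\ge w\big(N|\xi|^2-2|G||\xi|\big)-\big(n+\tfrac12\big)w|\xi|^2=w\big(\tfrac12|\xi|^2-2|G||\xi|\big).
$$
The field $wK(\xi)$ and its divergence are integrable, and $g_+$ is complete. So the integral of the left-hand side vanishes, and
\begin{equation}\label{eq:weighted}
\int_Xw|\xi|^2\le16\int_Xw|G|^2 .
\end{equation}
Let $G_i$ be equal to $F$ on $U\cap\{x>1/i\}$ and to zero elsewhere. By \eqref{eq:F} and \eqref{eq:weighted}, the corresponding solutions converge in $L^2_{loc}$ to a solution of $(\D-\frac N2)\xi=-F$. For every $p\in X$ this solution satisfies
\begin{equation}\label{eq:avg}
\frac1{|B_1(p)|}\int_{B_1(p)}|\xi|^2\le Ce^{-\ell/2}\,\omega(p).
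\end{equation}

Put $\psi_\chi=\psi^0+\xi$. It solves $\D\psi_\chi=\frac N2\psi_\chi$, so it is smooth. Near a point of $M$, use \eqref{eq:avg} with $\omega=\varphi_{5/4}$, the bound $F=O(x^{3/2})$, and the interior estimates (B3) for $\D$. They give $|\xi|^2=O(x^{5/4})$, which is (1). If $\ell>1$, then $\psi_\chi=\xi$ on $B_1(p)$, and $|\psi_\chi|^2$ is subharmonic by \eqref{eq:norm}. So (2) follows from \eqref{eq:avg} and (C3).
\end{proof}

The next proposition is the key estimate. Its error term involves only the supremum of $|d\chi|_h$. This is why the volume growth of $M$ plays no role.

\begin{proposition}\label{prop:key}
Let $\chi\in C_c^\infty(M)$ satisfy $0\le\chi\le1$ and $|d\chi|_h\le\epsilon$, where $0<\epsilon\le1$. Then
$$
J(\psi_\chi)\preceq(1+\epsilon)I+\epsilon Q_1\quad\text{on } X .
$$
\end{proposition}

\begin{proof}
Put $W=(1+\epsilon)I+\epsilon Q_1-J(\psi_\chi)$. By Lemmas \ref{lem:super} and \ref{lem:sub}, $\cL W\succeq0$.

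\textbf{Step 1:} $W\succ0$ near each point of $M$.

For a section $(u,Y)$, let $Y_\nu$ and $Y_i$ be the components of $Y$ in the $g_+$-orthonormal frame which corresponds to $\nu,e_i$ as in Section \ref{sec:spin}. Put
$$
a_+=\frac x2(u+Y_\nu),\qquad b=(Y_1,\dots,Y_n),\qquad a_-=\frac1{2x}(u-Y_\nu).
$$
Then $(u,Y)\succ0$ if and only if $a_+>0$ and $|b|^2<4a_+a_-$. We compute the limit of $(a_+,b,a_-)$ at $M$ for each term of $W$.

By Proposition \ref{prop:v}, $I=(x^{-1},x^{-1}\nu)+O(x^{1+\alpha})$, so the limit for $I$ is $(1,0,0)$. By Proposition \ref{prop:phi}, $Q_1=((n-1)x,x\nu)+o(x)$, so the limit for $Q_1$ is $(0,0,\frac{n-2}2)$. For $J(\psi_\chi)$, let $\psi_\pm$ be the components of $\psi_\chi$ in the eigenbundles of $c(\nu)$. Then
$$
a_+=x|\psi_+|^2,\qquad Y_i=2\re\langle c_i\psi_+,\psi_-\rangle,\qquad a_-=x^{-1}|\psi_-|^2 .
$$
By Proposition \ref{prop:spinor}(1), the limit is $(\chi^2,\frac2n\chi\,d\chi,\frac1{n^2}|d\chi|_h^2)$.

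Since $n\ge3$, the limits for $W$ therefore satisfy
$$
a_+=1+\epsilon-\chi^2\ge\epsilon,\qquad |b|^2\le\frac49\epsilon^2,\qquad a_-\ge\frac\epsilon2-\frac{\epsilon^2}9\ge\frac7{18}\epsilon .
$$
Thus $|b|^2<4a_+a_-$ in the limit. The convergence is locally uniform on $M$, so Step 1 follows.

\textbf{Step 2:} conclusion.

Fix $\delta>0$. We have $J(\psi_\chi)\preceq(2|\psi_\chi|^2,0)$ and $Q_{5/4}\succeq(\frac14\varphi_{5/4},0)$. By Proposition \ref{prop:spinor}(2), there is $\ell$ such that $J(\psi_\chi)\preceq\delta Q_{5/4}$ on $\{\dist(\cdot,U)>\ell\}$. Hence $W+\delta Q_{5/4}\succeq0$ on this set. Its complement has compact closure in $\overline X$ by (B2). Together with Step 1, this shows that $W+\delta Q_{5/4}\succeq0$ outside a compact subset of $X$. By Lemma \ref{lem:cone} the same inequality holds everywhere. Let $\delta\to0$.
\end{proof}

\subsection{The Killing spinor}

\begin{proposition}\label{prop:killing}
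There is a spinor $\psi$ on $X$ with $\D\psi=\frac N2\psi$ and $J(\psi)=I$.
\end{proposition}

\begin{proof}
Let $f_k$ be the cut-off functions \eqref{eq:cutoff}, and put
$$
\psi_k=\psi_{f_k},\qquad z_k=v-v_{f_k^2}.
$$
Then $\Delta z_k=Nz_k$. Since $f_{k-1}\le f_k^2\le1$, Proposition \ref{prop:v} shows that $z_k\ge0$ and $z_k\to0$ locally uniformly.

Let $k\ge j$. By Proposition \ref{prop:spinor}, Lemma \ref{lem:vf} and (B2), the two functions
\begin{equation}\label{eq:bounded}
|\psi_j|^2-v_{f_j^2}\qquad\text{and}\qquad|\psi_k-\psi_j|^2-v_{(f_k-f_j)^2}
\end{equation}
are bounded on $X$. By \eqref{eq:norm}, the second is a subsolution of $\Delta-N$, so it is non-positive by Lemma \ref{lem:mp}. Since $(f_k-f_j)^2+f_j^2\le1$, we obtain
$$
|\psi_k-\psi_j|^2\le v_{(f_k-f_j)^2}\le z_j .
$$
So $\psi_k$ converges locally uniformly to a solution of $\D\psi=\frac N2\psi$, and $|\psi-\psi_j|^2\le z_j$.

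Apply Proposition \ref{prop:key} to $\chi=f_k$ and let $k\to\infty$. By \eqref{eq:cutoff} and Lemma \ref{lem:sub},
$$
(u,Y):=I-J(\psi)\succeq0,\qquad\dv Y=Nv-N|\psi|^2=Nu .
$$
It remains to check the growth condition in Lemma \ref{lem:vanish}. Let $\delta>0$. Since the first function in \eqref{eq:bounded} is bounded, there is a constant $C_j$ such that
$$
v\le z_j+|\psi_j|^2+C_j\le(1+\delta)|\psi|^2+(2+\delta^{-1})z_j+C_j .
$$
Since $|\psi|^2\le v$, this gives
$$
u\le\delta v+(2+\delta^{-1})z_j+C_j .
$$
Fix $p\in X$. We apply Lemma \ref{lem:mean}(2) to $v$ and $z_j$, and the volume bound $|B_R(p)|\le C(n)e^{nR}$ to the constant. The result is
$$
\limsup_{R\to\infty}e^{-NR}\int_{B_R(p)}u\le C(n)\big(\delta v(p)+(2+\delta^{-1})z_j(p)\big).
$$
Let $j\to\infty$ and then $\delta\to0$. By Lemma \ref{lem:vanish}, $u\equiv0$. Hence also $Y\equiv0$.
\end{proof}

\subsection{Splitting}

\begin{proof}[Proof of Theorem \ref{thm:ricci}]
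Let $\psi$ be the spinor of Proposition \ref{prop:killing}. Since $|\psi|^2=v$ and $\Delta v=Nv$, equation \eqref{eq:norm} shows that $\tau=0$ and that all $\sigma_j$ vanish. So $g_+$ is Einstein and $DI=0$. The latter means that $\nabla^2v=vg_+$. Hence $|\nabla v|^2-v^2$ is constant. It tends to zero at $M$, so $|\nabla v|=v$.

The function $r=\log v$ thus satisfies $|\nabla r|=1$ and $\nabla^2r=g_+-dr^2$. Since $g_+$ is complete, the flow of $\nabla r$ identifies $(X,g_+)$ with $(M'\times\R,\ dr^2+e^{2r}h')$. Here $(M',h')$ is the level set $\{r=0\}$, which is complete and connected. With $\rho=v^{-1}$ we get
$$
(X,\rho^2g_+)=\big(M'\times(0,\infty),\ d\rho^2+h'\big).
$$

It remains to identify $(M',h')$ with $(M,h)$. Since $\rho/x\to1$, the metric $g=\rho^2g_+$ extends continuously to $\overline X$ and induces $h$ on $M$. A curve in $\overline X$ with endpoints in $X$ can be pushed into $X$ with an arbitrarily small change of $g$-length. So the identification above extends to a distance-preserving map from $(\overline X,g)$ into $M'\times[0,\infty)$. This map sends $M$ into $M'\times\{0\}$.

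The resulting map $(M,h)\to(M',h')$ is injective and preserves the lengths of curves. By invariance of domain it is open, so it is a local isometry by the Myers-Steenrod theorem. Since $(M,h)$ is complete and $M'$ is connected, it is a covering map. Being injective, it is an isometry. Using it to identify $M'$ with $M$ completes the proof.
\end{proof}

\section{Examples and sharpness of the hypotheses}\label{sec:examples}

\subsection{Special holonomy}
A manifold as in Corollary \ref{cor:holonomy} is spin and has a non-zero parallel spinor \cite{Wa}. Since it is simply connected, its spin structure is unique, and so it is the one induced by any spin filling. Corollary \ref{cor:holonomy} thus follows from Theorem \ref{thm:main}.

\subsection{The AdS soliton}
Let $(M_1^{n-1},h_1)$ be complete and Ricci-flat. The metric
\begin{equation}\label{eq:soliton}
g_+=\frac{dr^2}{r^2(1-r^{-n})}+r^2(1-r^{-n})\,d\theta^2+r^2h_1,\qquad r\ge1,\quad\theta\in\R/\tfrac{4\pi}n\Z,
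\end{equation}
is a smooth complete Poincar\'e-Einstein metric on $\R^2\times M_1$, with conformal infinity $S^1\times M_1$ \cite{HoM}. By rescaling $h_1$, any length of the circle can be realized. If $M_1$ has a parallel spinor, then so does $S^1\times M_1$, for the spin structure that is periodic along the circle. The filling \eqref{eq:soliton} is then spin, but it induces the antiperiodic structure. So in Theorem \ref{thm:main} it is essential that the parallel spinor belongs to the induced spin structure.

\begin{proof}[Proof of Corollary \ref{cor:flat}]
Write $M=\R^n/\Gamma$, where $\Gamma\cong\Z^k$ acts by translations. Spin structures correspond to characters $\Gamma\to\{\pm1\}$. The trivial character gives the periodic structure. This structure has parallel spinors, so Theorem \ref{thm:main} applies.

A non-trivial character takes the value $-1$ on some element $\beta$ of a basis of $\Gamma$. Fill $\R^n/\Z\beta=S^1\times\R^{n-1}$ by \eqref{eq:soliton}. The group $\Gamma/\Z\beta$ acts isometrically on this filling, by rotations of $\R^2$ combined with translations of $\R^{n-1}$. The action is free and proper, because these translations form a lattice of rank $k-1$. The quotient is a Poincar\'e-Einstein filling of $M$ in which $\beta$ bounds a disc, so it differs from \eqref{eq:model}. Its spin structures restrict to exactly those characters which are $-1$ on $\beta$.
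\end{proof}

\subsection{Completeness of the boundary}
Take $M_1=\R^{n-1}$ in \eqref{eq:soliton}, and delete all of the conformal boundary except for a small open ball. We obtain a spin Poincar\'e-Einstein filling of a flat ball. The ball has parallel spinors, but the filling is not hyperbolic. So the completeness of $(M,h)$ cannot be dropped.

\subsection{The decay of the Ricci tensor}
Let $(M,h)$ be complete with a parallel spinor, and let $g_+=dr^2+(\cosh r)^2h$ on $\R\times M$. With $x=2e^{-r}$ we have
$$
x^2g_+=dx^2+\big(1+\tfrac14x^2\big)^2h .
$$
So $g_+$ is a complete spin filling of $(M,h)$, with boundary at $r=+\infty$. Its Ricci tensor satisfies $Ric_{g_+}+ng_+=(n-1)h\ge0$. This tensor has norm $O(x^2)$ and does not vanish. Hence the rate $o(x^2)$ in Theorem \ref{thm:ricci} is optimal.

\end{document}
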